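\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\pn}{\mathrm{pn}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Decomposing tournaments into paths: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree sequence of a tournament $T$ gives a lower bound $\ex(T)$ on the number of paths needed to decompose its edges. Lo, Patel, Skokan, and Talbot proved that this bound is attained by every large tournament of even order $n$ with $\ex(T)>Cn$, where $C$ is an absolute constant. The known proofs rely on the Hamilton decomposition theorem of K\"uhn and Osthus. We give a short proof, valid for either parity of $n$, whose only external tools are Hall's theorem and Chernoff's bound.
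\end{abstract}

\maketitle

\section{Introduction}

Many exact results on decomposing dense graphs and digraphs into paths or cycles rest on one deep theorem, the Hamilton decomposition theorem for robust expanders of K\"uhn and Osthus~\cite{KO}. In this paper we show that one such result, on path decompositions of tournaments, has a direct and elementary proof.

A \emph{path decomposition} of a digraph $D$ is a set of directed paths of $D$ that uses each edge exactly once, and the \emph{path number} $\pn(D)$ is the least size of such a set. The \emph{excess} of a vertex $v$ is $\ex_D(v):=d^+_D(v)-d^-_D(v)$, and we write $\ex^+_D(v):=\max\{\ex_D(v),0\}$ and $\ex^-_D(v):=\max\{-\ex_D(v),0\}$. Every path decomposition has at least $\ex^+_D(v)$ paths starting at $v$, so
\[
\pn(D)\ge \ex(D):=\sum_{v}\ex^+_D(v)=\sum_v \ex^-_D(v).
\]

\begin{conjecture}[Alspach, Mason, Pullman~\cite{AMP}]\label{conj}
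If $T$ is a tournament of even order, then $\pn(T)=\ex(T)$.
\end{conjecture}

A tournament of even order $n$ has excess between $n/2$ and $n^2/4$. At the lower end, Conjecture~\ref{conj} is equivalent to Kelly's conjecture that regular tournaments decompose into Hamilton cycles (see~\cite{LPST}), which was proved for large $n$ in~\cite{KO}. Lo, Patel, Skokan, and Talbot~\cite{LPST} proved Conjecture~\ref{conj} for large $n$ whenever the excess is more than a large constant times $n$. We give a new proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that every $n$-vertex tournament $T$ with $\ex(T)\ge Cn$ satisfies $\pn(T)=\ex(T)$.
\end{theorem}

The proof in~\cite{LPST} treats excess close to $n^2$ by absorption. For smaller excess it passes through three reductions to a regular oriented graph, to which the main theorem of~\cite{KO} is applied. Gir\~ao, Granet, K\"uhn, Lo, and Osthus~\cite{GGKLO} later proved Conjecture~\ref{conj} for all large $n$. Their results also include the odd case of Theorem~\ref{thm:main}, so it is only the proof that is new here. Their argument uses both~\cite{KO} and the high excess case from~\cite{LPST}.

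Our proof uses no result from these papers, and it involves no robust expanders, regularity lemma, Hamilton cycles or cycle decompositions. As in~\cite{LPST}, we begin with tournaments of high excess.

\begin{theorem}\label{thm:high}
For every $\eta>0$ and all sufficiently large $n$, every $n$-vertex tournament $T$ with $\ex(T)\ge\eta n^2$ satisfies $\pn(T)=\ex(T)$.
\end{theorem}

When the excess is smaller we make no attempt to reach a regular digraph. Instead we repeatedly halve the set of vertices that still meet uncovered edges. Halving a set of size $m$ takes $O(m)$ paths, so $O(n)$ paths suffice in total. A single lemma on decompositions into paths of bounded length (Lemma~\ref{lem:key}) gives both Theorem~\ref{thm:high} and the main part of the halving step.

Several ideas are borrowed. Reserving short paths through each vertex as absorbers is due to~\cite{LPST}, and was developed further by Espuny D\'iaz, Patel, and Stroh~\cite{EPS}. Pushing the uncovered edges down a nested sequence of sets is the method of iterative absorption, for which see~\cite{BGKLMO}. The colouring modulo a prime in Lemma~\ref{lem:short} comes from Alon's work on linear arboricity, as presented in~\cite[Chapter~5]{AS}. Joining paths through a reserved set of vertices is a standard device, used for example in~\cite{CFS,GGKLO}.

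\subsection{Outline}
Section~\ref{se:prelim} fixes notation. In Section~\ref{se:high} we prove Lemma~\ref{lem:key} and deduce Theorem~\ref{thm:high}. Section~\ref{se:further} constructs the nested sets and ends with an overview of the remaining argument. The halving step is carried out in Section~\ref{se:halve}, and Theorem~\ref{thm:main} is proved in Section~\ref{se:final}.

\section{Notation and preliminaries}\label{se:prelim}

\subsection{Notation}
Digraphs have no loops or repeated edges. We write $d^+_D(v,S)$ and $d^-_D(v,S)$ for the numbers of out- and in-neighbours of $v$ in $S$, and $\Delta(D)$ for the maximum of $d_D(v):=d^+_D(v)+d^-_D(v)$. A vertex outside $D$ has degree and excess zero in $D$. The subdigraph induced by $S$ is $D[S]$, and $D-H$ is obtained from $D$ by deleting the edges of the digraph $H$. A formula with superscripts $\pm$ stands for two formulas, one for each sign.

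Paths are directed, and the \emph{order} of a path is its number of vertices. Paths of order one are \emph{trivial}, and are allowed only where we say so. The union of a set $\cP$ of paths is the digraph $\cup\cP$. By a decomposition we always mean a path decomposition.

A hypothesis $x\ll y$ means that $x>0$ is sufficiently small in terms of $y$. In a chain of such conditions, the constants are chosen from right to left. The parameters $k,K,\ell$ are integers, but $m$ need not be.

\subsection{Basic tools}
We use a standard consequence of Hall's theorem, and a form of Chernoff's bound that follows from~\cite[Theorem~2.1]{JLR}.

\begin{proposition}\label{pr:hall}
A bipartite graph with $N$ vertices in each class and minimum degree at least $N/2$ has a perfect matching.
\end{proposition}

\begin{proposition}\label{pr:chernoff}
If $X$ is a binomial random variable with $\mathbb{E}X\le\mu$, and $0<\delta\le1$, then $\mathbb{P}(|X-\mathbb{E}X|\ge\delta\mu)\le 2e^{-\delta^2\mu/3}$.
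\end{proposition}

\subsection{Surplus and partial decompositions}
Let $p^+_{\cP}(v)$ and $p^-_{\cP}(v)$ count the paths of $\cP$ that start and end at $v$, respectively. The \emph{surplus} of $\cP$ at $v$ is $\sigma_{\cP}(v):=\min\{p^+_{\cP}(v),p^-_{\cP}(v)\}$. If $\cP$ decomposes $D$, then $p^+_{\cP}(v)-p^-_{\cP}(v)=\ex_D(v)$, and hence
\begin{equation}\label{eq:surplus}
p^{\pm}_{\cP}(v)=\ex^{\pm}_D(v)+\sigma_{\cP}(v).
\end{equation}
Thus $|\cP|=\ex(D)$ exactly when the surplus is zero everywhere. As in~\cite{LPST}, we then call $\cP$ \emph{perfect}.

Also as in~\cite{LPST}, a set $\cP$ of edge-disjoint paths in $D$ is a \emph{partial decomposition} if $p^\pm_{\cP}(v)\le\ex^\pm_D(v)$ for all $v$. In this case
\begin{equation}\label{eq:partial}
\ex^\pm_{D-\cup\cP}(v)=\ex^\pm_D(v)-p^\pm_{\cP}(v).
\end{equation}
We call $\cP$ \emph{full} if $p^\pm_{\cP}(v)=\ex^\pm_D(v)$ for all $v$. A full partial decomposition has $\ex(D)$ paths, and every vertex has excess zero in the digraph it leaves uncovered.

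\section{Short paths and tournaments with high excess}\label{se:high}

We first show that any digraph can be decomposed into short paths with small surplus. We then show how to remove that surplus.

\begin{lemma}\label{lem:short}
Let $1/m\ll1/\ell\ll\eps$. Every digraph $G$ on at most $m$ vertices has a decomposition into paths of order at most $\ell$ with surplus at most $\eps m$ at every vertex.
\end{lemma}

\begin{proof}
Fix an odd prime $q$ with $6/\eps\le q\le\ell$, and choose a colouring $\phi:V(G)\to\mathbb{Z}_q$ uniformly at random. By Proposition~\ref{pr:chernoff} and a union bound, we may assume that each vertex $v$ has at least $d^+_G(v)/q-m^{2/3}$ out-neighbours and at least $d^-_G(v)/q-m^{2/3}$ in-neighbours of every colour.

Let the \emph{type} of an edge $xy$ be $\phi(y)-\phi(x)$. At each vertex $v$, and for each $t\notin\{0,\phi(v),-\phi(v)\}$, form as many disjoint pairs as possible consisting of an in-edge and an out-edge of type $t$. Following these pairs splits $E(G)$ into trails, which a priori may be cyclic. Edges of type $0$ form trails by themselves. Along any other trail the colours advance by a fixed $t\ne0$, and the trail cannot continue through a vertex of colour $t$ or $-t$. One of these two colours occurs among any $q-1$ consecutive terms of the progression. So the trail is not cyclic and passes through at most $q-2$ internal vertices. The colours along it are therefore distinct, and it is a path of order at most $q$.

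Finally, let $d:=\min\{d^+_G(v),d^-_G(v)\}$. At least $(q-3)(d/q-m^{2/3})$ pairs were formed at $v$, so the surplus at $v$ is at most $3d/q+qm^{2/3}\le\eps m$.
\end{proof}

A \emph{fan at $v$} is a set of paths of order at most $7$, all containing $v$, no two of which share any other vertex. Several fans are \emph{edge-disjoint} if no edge is used twice among them. A large fan at $v$ can absorb the surplus at $v$.

\begin{lemma}\label{lem:absorb}
Let $\cQ$ be a decomposition of a digraph $G$ into paths of order at most $\ell$, and let $A\subseteq V(G)$. For $v\in A$, let $\cF_v$ be a fan at $v$ of size at least $\sigma_{\cQ}(v)+2\ell+12$. Suppose that these fans are edge-disjoint and use no edge of $G$, and put $\cF:=\bigcup_{v\in A}\cF_v$. Then $G\cup(\cup\cF)$ has a decomposition $\cQ'$ into paths of order at most $\ell+12$ such that
\[
p^\pm_{\cQ'}(v)=
\begin{cases}
p^\pm_{\cQ}(v)+p^\pm_{\cF}(v)-\sigma_{\cQ}(v)&\text{if }v\in A,\\
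p^\pm_{\cQ}(v)+p^\pm_{\cF}(v)&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
At each $v\in A$, fix $\sigma_{\cQ}(v)$ disjoint pairs $(P,Q)$ of paths of $\cQ$ such that $P$ ends at $v$ and $Q$ starts at $v$. We treat all these pairs one at a time. For a pair $(P,Q)$ at $v$, take an unused $F\in\cF_v$ that meets $P\cup Q$ only in $v$. Cut $F$ at $v$, append its second part to $P$, and prepend its first part to $Q$. The two resulting paths replace $P$, $Q$ and $F$, and keep the names $P$ and $Q$. This removes one start and one end at $v$, and changes no other count.

Each path of $\cQ$ is extended at most once at each end, by at most six vertices each time. So when $(P,Q)$ is treated, $P\cup Q$ has at most $2\ell+12$ vertices other than $v$, and each of them rules out at most one path of $\cF_v$. Fewer than $\sigma_{\cQ}(v)$ paths of $\cF_v$ have been used, so a suitable $F$ exists. Let $\cQ'$ consist of the final versions of the paths of $\cQ$ and the unused paths of $\cF$.
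\end{proof}

All our fans and connecting paths will be chosen by the same greedy procedure.

\begin{definition}
A family $\cC$ of paths of order at most $7$ is \emph{$s$-flexible with root set $R$} if, for every vertex set $S$ with $|S|\le s$ and every digraph $H$ with $\Delta(H)\le s$, some path of $\cC$ has no vertex in $S\setminus R$ and no edge in $H$.
\end{definition}

\begin{lemma}\label{lem:greedy}
Let $1/m\ll\eps\ll\gamma$ and $t\le\eps m^2$. Let $\cC_1,\dots,\cC_t$ be $\gamma m$-flexible families with root sets $R_1,\dots,R_t$, where each vertex lies in $R_j$ for at most $\eps m$ values of $j$. Then edge-disjoint paths $P_j\in\cC_j$ can be chosen in turn so that $\Delta(P_1\cup\dots\cup P_t)\le\gamma m$. Moreover, just before choosing $P_j$ we may \emph{forbid} any set $S_j$ of at most $\gamma m/2$ vertices, meaning that $P_j$ must avoid $S_j\setminus R_j$.
\end{lemma}

\begin{proof}
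Let $H$ be the union of the paths chosen so far, and call $v$ \emph{heavy} if $d_H(v)\ge\gamma m/2$. We use heavy vertices only as roots, so at all times $\Delta(H)\le\gamma m/2+2+2\eps m\le\gamma m$. Since $H$ has at most $6\eps m^2$ edges, at most $24\eps m/\gamma\le\gamma m/2$ vertices are heavy. By flexibility, some $P_j\in\cC_j$ avoids the edges of $H$ and, outside $R_j$, avoids all heavy vertices and all vertices of $S_j$.
\end{proof}

Combining the last three lemmas gives our main tool.

\begin{lemma}\label{lem:key}
Let $1/m\ll1/\ell\ll\eps\ll\gamma$. Let $G$ be a digraph on at most $m$ vertices, let $U\subseteq V(G)$, and put
\[
X^\pm:=U\cup\{v:\ex^\pm_G(v)\ge\gamma m\}.
\]
Suppose that for each $v\in V(G)\setminus U$, the family $\cC_v$ of paths in $G$ of order at most $7$ that start in $X^+$, contain $v$ and end in $X^-$ is $\gamma m$-flexible with root set $\{v\}$. Then $G$ has a decomposition into paths of order at most $\ell$ whose surplus is zero outside $U$ and at most $\eps m$ at each vertex of $U$.
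\end{lemma}

\begin{proof}
Choose $\delta$ with $1/\ell\ll\delta\ll\eps$ and let $A:=V(G)\setminus U$. Apply Lemma~\ref{lem:greedy}, with $(\delta,\eps/2)$ in place of $(\eps,\gamma)$, to $\lfloor\delta m\rfloor$ copies of $\cC_v$ for each $v\in A$. When choosing a path for $v$, forbid the at most $7\delta m$ vertices of the earlier paths for $v$. We obtain edge-disjoint fans $\cF_v\subseteq\cC_v$ of size $\lfloor\delta m\rfloor$. Writing $\cF:=\bigcup_{v\in A}\cF_v$ and $H:=\cup\cF$, we have $\Delta(H)\le\eps m/2$.

By Lemma~\ref{lem:short}, $G-H$ has a decomposition $\cQ$ into paths of order at most $\ell-12$ with surplus at most $\delta m/2$ everywhere. Lemma~\ref{lem:absorb} now gives a decomposition $\cQ'$ of $G$ into paths of order at most $\ell$. For $u\in U$ we have $\sigma_{\cQ'}(u)\le\sigma_{\cQ}(u)+d_H(u)\le\eps m$. For $v\in A$, equation~\eqref{eq:surplus} gives
\[
p^\pm_{\cQ'}(v)=\ex^\pm_{G-H}(v)+p^\pm_{\cF}(v).
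\]
If $v\notin X^+\cup X^-$, then $p^\pm_{\cF}(v)=0$, so $\sigma_{\cQ'}(v)=0$. If $v\in A\cap X^+$, then $v\notin X^-$ and $\ex_{G-H}(v)\ge\gamma m-\eps m/2>0$, so $p^-_{\cQ'}(v)=0$. Symmetrically, $p^+_{\cQ'}(v)=0$ if $v\in A\cap X^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
It suffices to verify the hypothesis of Lemma~\ref{lem:key} with $G=T$, $U=\emptyset$, $m=n$ and $\gamma=\eta/100$. Fix a vertex $v$ and a digraph $H$ with $\Delta(H)\le\gamma n$. We claim that for every set $S\not\ni v$ of at most $2\gamma n$ vertices, $T-H$ contains a possibly trivial path of order at most $3$ from $X^+$ to $v$ that avoids $S$.

If $v\in X^+$, take the trivial path. Otherwise, note that at least $\eta n/2$ vertices have excess at least $\eta n/2$, because $\ex(T)\ge\eta n^2$. Choose such a vertex $x\notin S$. The number of paths $xwv$ in $T$ is at least
\[
d^+_T(x)+d^-_T(v)-n=\frac{\ex_T(x)-\ex_T(v)}2-1>4\gamma n\ge|S|+2\Delta(H),
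\]
which proves the claim. By symmetry the same holds for paths from $v$ to $X^-$.

Now, given $S\not\ni v$ with $|S|\le\gamma n$, find a path into $v$ as in the claim. Add its vertices other than $v$ to $S$, and find a path out of $v$. Their concatenation is non-trivial since $X^+\cap X^-=\emptyset$, so it is a member of $\cC_v$ avoiding the given set and the edges of $H$.
\end{proof}

\section{Further preliminaries and overview}\label{se:further}

From now on $T$ is a tournament on $n$ vertices, and $n_i:=n/2^i$.

\subsection{Vortices}

\begin{definition}
An \emph{$\eps$-vortex} in $T$ is a sequence $V(T)=V_0\supseteq V_1\supseteq\dots\supseteq V_r$, with $r\ge1$, such that for all $1\le i\le r$:
\begin{enumerate}[label={\rm(V\arabic*)}]
\item\label{V1} $\bigl||V_i|-n_i\bigr|\le\eps n_i$;
\item\label{V2} $|d^\pm_T(v,V_i)-2^{-i}d^\pm_T(v)|\le\eps n_i$ for all $v\in V_{i-1}$;
\item\label{V3} the set $W:=\{v:|\ex_T(v)|>\eps n\}$ is disjoint from $V_1$, and $|W|\le\eps n$.
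\end{enumerate}
For $0\le i<r$ we write $A_i:=V_i\setminus V_{i+1}$, so that $\bigl||A_i|-n_i/2\bigr|\le2\eps n_i$.
\end{definition}

\begin{lemma}\label{lem:vortex}
Let $r\ge1$ and $1/n_r\ll\eps\ll1$. If $\ex(T)\le\eps^3n^2$, then $T$ has an $\eps$-vortex $V_0\supseteq\dots\supseteq V_r$.
\end{lemma}

\begin{proof}
We have $|W|\le2\ex(T)/(\eps n)\le2\eps^2n$. Let $V_1$ be a uniformly random subset of $V_0\setminus W$, and for $i\ge2$ let $V_i$ be a uniformly random subset of $V_{i-1}$. Then \ref{V3} holds.

For a fixed vertex set $Z$, the variable $|Z\cap V_i|$ is binomial. Its mean is at most $n_i$ and is within $2\eps^2n_i$ of $2^{-i}|Z|$. By Proposition~\ref{pr:chernoff}, it differs from $2^{-i}|Z|$ by more than $\eps n_i$ with probability at most $2e^{-\eps^2n_i/12}$. When $Z$ is the in- or out-neighbourhood of $v$, this event is independent of the event $v\in V_{i-1}$, which has probability at most $2^{1-i}$. So \ref{V1} or \ref{V2} fails for a given $i$ with probability at most $(1+4n_i)\cdot2e^{-\eps^2n_i/12}\le1/n_i$. Finally, $\sum_{i=1}^r1/n_i\le2/n_r<1$.
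\end{proof}

\subsection{Links}
An \emph{$i$-link} is a path in $T[V_i]$ of order $3$ or $4$ whose internal vertices lie in $A_i$. Note that an $i$-link uses no edge of $T[V_{i+1}]$.

\begin{lemma}\label{lem:link}
Let $1/n_r\ll\eps\ll1$, let $V_0\supseteq\dots\supseteq V_r$ be an $\eps$-vortex in $T$, and let $0\le i<r$. If $x,y\in V_i$ are distinct, $\ex_T(x)\ge-\eps n$ and $\ex_T(y)\le\eps n$, then the family of $i$-links from $x$ to $y$ is $(n_i/100)$-flexible with root set $\{x,y\}$.
\end{lemma}

\begin{proof}
Let $|S|,\Delta(H)\le n_i/100$, and put $A:=A_i\setminus(W\cup S\cup\{x,y\})$ and $d:=\lceil0.22n_i\rceil$. Each $v\in A\cup\{x\}$ has $d^+_T(v)\ge(1/2-\eps)n$, so $d^+_T(v,A_i)\ge(1/4-2\eps)n_i$ by \ref{V2}. Since $|W\cap V_i|\le\eps n_i$ by \ref{V3}, it follows that
\[
d^+_{T-H}(v,A)\ge(1/4-3\eps-1/50)n_i-2\ge d.
\]
Similarly $d^-_{T-H}(y,A)\ge d$. Working in $T-H$, choose a set $B\subseteq A$ of $d$ out-neighbours of $x$ and a set $B'\subseteq A$ of $d$ in-neighbours of $y$. If they intersect, we have a link of order $3$. Otherwise $|A\setminus(B\cup B')|\le|A_i|-2d<d/2$. Some $b\in B$ has at most $d/2$ out-neighbours in $B$, so it has an out-neighbour $b'\in B'$, and $xbb'y$ is the required link.
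\end{proof}

\subsection{Overview}
The following definition describes the uncovered edges at each stage of the proof.

\begin{definition}
Given a vortex and $0\le i<r$, an \emph{$i$-remainder} is a digraph $D$ with vertex set $V_i$ such that $T[V_{i+1}]\subseteq D\subseteq T[V_i]$ and $\Delta(T[V_i]-D)\le n_i/100$.
\end{definition}

By Theorem~\ref{thm:high} and Lemma~\ref{lem:vortex}, we may assume that $T$ has a vortex whose last set has bounded size. There are then three steps.

\medskip\noindent
{\bf Step 1: reserve fans.} We find a partial decomposition that consists of a fan of large constant size at each vertex of $V_1$ and leaves a $0$-remainder. This is where we need $\ex(T)\ge Cn$.

\medskip\noindent
{\bf Step 2: halve repeatedly.} Given an $(i-1)$-remainder, we use Lemma~\ref{lem:key} to split its edges outside $T[V_i]$ into short paths. We cut open some reserved paths at the vertices of $A_i$ and insert the short paths into them, using $i$-links. This leaves an $i$-remainder. As $T[V_{i+1}]$ is untouched, errors do not accumulate.

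\medskip\noindent
{\bf Step 3: absorb the rest.} The last remainder has bounded size, so the remaining fans absorb it by Lemma~\ref{lem:absorb}.

\section{Removing half of the vertices}\label{se:halve}

In this section we carry out one round of Step 2.

\begin{lemma}\label{lem:halve}
Let $1/n_r\ll1/k\ll\eps\ll1$, let $V_0\supseteq\dots\supseteq V_r$ be an $\eps$-vortex in $T$, and let $1\le i<r$. Let $D$ be an $(i-1)$-remainder with $|\ex_D(u)|\le2\eps n_i$ for all $u\in V_i$. For $v\in A_i$, let $\cF_v$ be a fan at $v$ of size $k$ in $T-D$. Suppose that these fans are edge-disjoint, and put $\cF:=\bigcup_{v\in A_i}\cF_v$. Then there are an $i$-remainder $D'\subseteq D$ and a decomposition $\cP$ of $(D-D')\cup(\cup\cF)$ such that
\begin{equation}\label{eq:ends}
p^\pm_{\cP}(x)=\ex^\pm_D(x)+p^\pm_{\cF}(x)\qquad\text{for all }x\in V(T).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\ell$ with $1/k\ll1/\ell\ll\eps$. Put $m:=n_i$, $U:=V_i$ and $G:=D-T[U]$. Note that $G$ has at most $3m$ vertices.

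\medskip\noindent
{\bf Decomposing $G$ into short paths.}
We apply Lemma~\ref{lem:key} to $G$ and $U$, with $3m$ in place of $m$ and $\gamma=1/100$. To check its hypothesis, let $v\in V_{i-1}\setminus U$. If $d^-_T(v)\ge n/4$, then \ref{V2} gives $d^-_G(v,U)\ge m/4-\eps m-m/50\ge m/5$. If not, then $\ex_T(v)>n/2-1$, so $v\in W$. In that case $i=1$ and $\ex_G(v)\ge m-1-m/50$, so $v\in X^+$. Symmetrically, either $d^+_G(v,U)\ge m/5$ or $v\in X^-$. Also, $v$ is not in both $X^+$ and $X^-$. A set $S$ and a digraph $H$ with $|S|,\Delta(H)\le3m/100$ rule out fewer than $m/5$ neighbours of $v$. Hence they leave a path of $\cC_v$ of the form $uvu'$, $vu'$ or $uv$ with $u,u'\in U$.

We obtain a decomposition $\cQ$ of $G$ into paths of order at most $\ell$, with surplus zero outside $U$ and at most $3\eps m$ on $U$. For $u\in U$, \ref{V2} and \ref{V3} give $|\ex_{T[U]}(u)|\le3\eps m$, so $|\ex_G(u)|\le5\eps m$. By~\eqref{eq:surplus},
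\begin{equation}\label{eq:fewends}
p^+_{\cQ}(u)+p^-_{\cQ}(u)\le11\eps m\quad\text{for }u\in U,
\qquad
p^\pm_{\cQ}(x)=\ex^\pm_D(x)\quad\text{for }x\notin U.
\end{equation}

\medskip\noindent
{\bf Forming pieces.}
Let $\cQ_0$ consist of the paths of $\cQ$ with neither end in $U$. These will be put into $\cP$ unchanged. We define three kinds of \emph{pieces}, which may be trivial paths and are counted with multiplicity.
\begin{itemize}
\item The \emph{middle pieces} are the paths of $\cQ$ with both ends in $U$.
\item The \emph{initial pieces} are the paths of $\cQ$ that start outside $U$ and end in $U$; $\ex^+_D(u)$ copies of the trivial path $u$, for each $u\in U$; and the part of $F$ up to $v$, for each $v\in A_i$ and $F\in\cF_v$.
\item The \emph{final pieces} are the paths of $\cQ$ that start in $U$ and end outside $U$; $\ex^-_D(u)$ copies of the trivial path $u$, for each $u\in U$; and the part of $F$ from $v$ onwards, for each $v\in A_i$ and $F\in\cF_v$.
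\end{itemize}
The pieces and $\cQ_0$ together use each edge of $G\cup(\cup\cF)$ exactly once. By~\eqref{eq:fewends}, they have the following property.
\begin{enumerate}[label=$(*)$]
\item For every vertex $x$, exactly $\ex^+_D(x)+p^+_{\cF}(x)$ of the initial pieces and paths of $\cQ_0$ start at $x$, and exactly $\ex^-_D(x)+p^-_{\cF}(x)$ of the final pieces and paths of $\cQ_0$ end at $x$.
\end{enumerate}
Summing over $x$ shows that there are equally many initial and final pieces, say $N$ of each. We have $N\ge k|A_i|\ge km/3$.

A \emph{loose end} is the last vertex of an initial or middle piece, or the first vertex of a middle or final piece. All loose ends lie in $U$. By~\eqref{eq:fewends}, each vertex occurs as a loose end at most $11\eps m+2\eps m+2k\le14\eps m$ times, so there are at most $15\eps m^2$ loose ends in all.

\medskip\noindent
{\bf Grouping the pieces.}
A vertex $x$ lies on at most $3m$ paths of $\cQ$, and on at most one piece from each fan $\cF_v$ with $v\ne x$. Hence it lies on at most $3m+2\eps m+|A_i|+2k\le4m$ pieces. Each piece therefore meets at most $4\ell m\le N/2$ pieces. By Proposition~\ref{pr:hall}, we can split the initial and final pieces into $N$ \emph{groups}, each consisting of an initial piece and a final piece that are vertex-disjoint.

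Now add the middle pieces, of which there are at most $m^2$, one at a time. The current piece is vertex-disjoint from at least $N/2$ groups. One of these contains at most $2m^2/N\le6m/k$ middle pieces, and we add the current piece to it. In the end, each group consists of at most $7m/k$ vertex-disjoint pieces.

\medskip\noindent
{\bf Linking each group.}
Order each group so that its initial piece comes first and its final piece comes last. For every two consecutive pieces, we choose an $i$-link from the last vertex of the earlier one to the first vertex of the later one. The roots of these links are exactly the loose ends, and these lie outside $W$. So by Lemma~\ref{lem:link} we may apply Lemma~\ref{lem:greedy} with $(15\eps,1/100)$ in place of $(\eps,\gamma)$. When choosing a link, we forbid all vertices of the pieces and earlier links of its group, of which there are at most $7(\ell+2)m/k\le m/200$.

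In this way each group becomes a single path. The links are edge-disjoint, and their union $L$ satisfies $L\subseteq T[U]-T[V_{i+1}]$ and $\Delta(L)\le m/100$. Thus $D':=T[U]-L$ is an $i$-remainder. Neither $G$ nor $\cup\cF$ has an edge in $T[U]$, so the $N$ new paths together with $\cQ_0$ form a decomposition $\cP$ of $(D-D')\cup(\cup\cF)$. Equation~\eqref{eq:ends} follows from $(*)$.
\end{proof}

\section{The final decomposition}\label{se:final}

\subsection{Reserving the fans}

\begin{lemma}\label{lem:reserve}
Let $1/C\ll1/K\ll\eps\ll1$. Suppose that $\ex(T)\ge Cn$ and that $V_0\supseteq\dots\supseteq V_r$ is an $\eps$-vortex in $T$ with $n_r\ge K$. Then there are edge-disjoint fans of size $6K$, one at each vertex of $V_1$, whose paths form a partial decomposition $\cP_0$ of $T$ such that $T-\cup\cP_0$ is a $0$-remainder.
\end{lemma}

\begin{proof}
Note that $n>C$, since $\ex(T)<n^2$. Give each vertex $x$ the capacity $c(x):=\lceil\eps\,\ex^+_T(x)\rceil\le\ex^+_T(x)$. For each $v\in V_1$ we choose a set $X^+_v\not\ni v$ of $6K$ vertices, so that each $x$ lies in at most $c(x)$ of these sets. This can be done one vertex at a time. Indeed, at any step at most $6Kn$ units of capacity have been spent, and $v$ and the vertices already in $X^+_v$ hold at most $6Kn$ units, whereas the total capacity is at least $\eps Cn>12Kn$. Choose sets $X^-_v$ in the same way using $\ex^-_T$. Clearly $X^+_v\cap X^-_v=\emptyset$.

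For each $v\in V_1$ we now choose $0$-links from every vertex of $X^+_v$ to $v$, and from $v$ to every vertex of $X^-_v$. At most $12Kn$ links are required, and each vertex is a root of at most $\lceil\eps n\rceil+12K\le2\eps n$ of them. So by Lemma~\ref{lem:link} we may apply Lemma~\ref{lem:greedy} with $(n,2\eps,1/100)$ in place of $(m,\eps,\gamma)$. When choosing a link for $v$, we forbid $X^+_v\cup X^-_v$ and the vertices of the earlier links for $v$. Then any two links for $v$ meet only in $v$, and pairing those that enter $v$ with those that leave $v$ gives a fan of size $6K$.

By the choice of capacities, the paths of these fans form a partial decomposition. Their union has maximum degree at most $n/100$ and has no edge in $T[V_1]$, so it leaves a $0$-remainder.
\end{proof}

\subsection{Final proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose constants $1/C\ll1/K\ll1/k\ll\eps\ll1$, and let $\ex(T)\ge Cn$. Then $n>C$, so by Theorem~\ref{thm:high} we may assume that $\ex(T)\le\eps^3n^2$. Choose $r$ with $K\le n_r<2K$, noting that $r\ge2$. Take an $\eps$-vortex $V_0\supseteq\dots\supseteq V_r$ from Lemma~\ref{lem:vortex} and a partial decomposition $\cP_0$ from Lemma~\ref{lem:reserve}. Split the fan at each $v\in V_1$ into a fan $\cF_v$ of size $k$ and a fan $\cF'_v$ of size $6K-k$.

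For $0\le i\le r-1$ we construct partial decompositions $\cP_i$ of $T$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item the edges not covered by $\cP_i$ are exactly those of an $i$-remainder $D_i$;
\item $\cP_i$ contains $\cF_v$ for all $v\in V_{i+1}$, and $\cF'_v$ for all $v\in V_1$;
\item $\cP_i$ is full if $i\ge1$.
\end{enumerate}
We already have $\cP_0$, so let $1\le i\le r-1$ and suppose that $\cP_{i-1}$ is given. Every $u\in V_i$ satisfies $|\ex_{D_{i-1}}(u)|\le2\eps n_i$. For $i=1$ this follows from~\eqref{eq:partial} and \ref{V3}, and for $i>1$ the excess is zero by (iii). Apply Lemma~\ref{lem:halve} to $D_{i-1}$ and $\cF:=\bigcup_{v\in A_i}\cF_v\subseteq\cP_{i-1}$, obtaining $D_i$ and $\cP$. Set $\cP_i:=(\cP_{i-1}\setminus\cF)\cup\cP$. Then (i) and (ii) hold. By~\eqref{eq:ends} and~\eqref{eq:partial},
\[
p^\pm_{\cP_i}(x)=p^\pm_{\cP_{i-1}}(x)+\ex^\pm_{D_{i-1}}(x)=\ex^\pm_T(x)
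\]
for all $x$, so $\cP_i$ is a full partial decomposition.

Finally, let $\cQ$ be the decomposition of $D_{r-1}$ into single edges. Since $\cP_{r-1}$ is full, every $v\in V_{r-1}$ satisfies $p^\pm_{\cQ}(v)=\sigma_{\cQ}(v)\le|V_{r-1}|\le5K$. As $6K-k\ge5K+16$, we may apply Lemma~\ref{lem:absorb} with $\ell=2$, $A=V_{r-1}$ and the fans $\cF'_v$. Writing $\cF':=\bigcup_{v\in V_{r-1}}\cF'_v$, we obtain a decomposition $\cQ'$ of $D_{r-1}\cup(\cup\cF')$ with $p^\pm_{\cQ'}(x)=p^\pm_{\cF'}(x)$ for all $x$. Hence $(\cP_{r-1}\setminus\cF')\cup\cQ'$ is a perfect decomposition of $T$.
\end{proof}

\section{Conclusion}

For odd $n$, Theorem~\ref{thm:main} is best possible apart from the value of $C$. Indeed, counting edges shows that $\pn(T)\ge n/2$ for $n\ge2$, while reversing a matching of $j$ edges in a regular tournament gives excess $2j$, which is smaller than $n/2$ when $j<n/4$.

Our argument needs $C$ to be large, because each path built in Lemma~\ref{lem:halve} visits only a small proportion of $V_i$. This is what allows the links to be chosen greedily. When $\ex(T)$ is close to $n/2$, most paths of a perfect decomposition must be almost spanning, so the method does not recover the full result of~\cite{GGKLO}. It would be interesting to know whether it can be refined to cover all large tournaments with $\ex(T)\ge(1/2+\eps)n$ and $n$ even, still without using~\cite{KO}.

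\end{document}
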